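# Which functors satisfy an Auslander–Reiten formula?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martsinkovsky and Russell extended the Auslander–Reiten formula to arbitrary modules by means of the injectively stabilized tensor product. We determine all functors that satisfy such a formula. For an additive functor $F$ between arbitrary Grothendieck categories, the dual of $F$ is representable modulo injectives if and only if $F$ is half exact, vanishes on injectives and preserves directed unions. Over countable rings, and over coherent rings of cardinality at most $\aleph_1$, these functors are exactly the stabilized tensor products. Over every field of cardinality at least $\aleph_2$, some finite-dimensional algebra has such a functor that is not even a direct summand of a stabilized tensor product.

## 1. Introduction

All functors are additive. A morphism is *stably zero* if it factors through an injective object. Such a morphism extends along every monomorphism. We write $\overline{\operatorname{Hom}}$ for Hom modulo stably zero morphisms, and $D_J=\operatorname{Hom}(-,J)$.

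The *injective stabilization* of a functor $L$ is $\overline L(B)=\ker(LB\to LE)$, where $B\subseteq E$ and $E$ is injective. The injective stabilization of $A\otimes_\Lambda-$ is denoted by $A\overline\otimes-$.

### Known results

Let $\Lambda$ be an algebra over a commutative ring $k$, and let $J$ be an injective $k$-module. For a finitely presented module $M$, the classical formulas [AR, Au] are
$$D_J\operatorname{Ext}^1(M,-)\cong\overline{\operatorname{Hom}}(-,D_J\operatorname{Tr}M),\qquad D_J\underline{\operatorname{Hom}}(M,-)\cong\operatorname{Ext}^1(-,D_J\operatorname{Tr}M),$$
where $\underline{\operatorname{Hom}}$ is Hom modulo projectives. Martsinkovsky and Russell [MR, Proposition 9.7] proved that
$$D_J(A\overline\otimes-)\cong\overline{\operatorname{Hom}}(-,D_JA)\tag{1}$$
for every right module $A$; see also [M]. Taking $A=\operatorname{Tr}M$ gives the first classical formula.

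There are two extensions to Grothendieck categories.

- Krause [K] proved that $D_J\operatorname{Ext}^1(C,-)$ is representable modulo injectives when $C$ is a finitely presented object of a *locally finitely presented* Grothendieck category and $J$ is an injective $\operatorname{End}(C)$-module. He also allows a set of such objects in place of $C$.
- The recent preprint [St] derives Auslander–Reiten formulas from the stabilization of adjoint pairs and applies them to comodules. This description is based on its abstract, the only part available to me.

In the converse direction, Šaroch [Š] proved that a right almost split map of modules must end in a finitely presented module. Breaz [Br] determined the modules $M$ for which $\operatorname{Ext}^1(M,-)$ preserves directed unions.

### New results

A functor $F$ *preserves directed unions* if $\varinjlim FB_i\to FB$ is invertible whenever $B$ is the union of a directed family of subobjects $B_i$. We call $F$ an **AR functor** if it is half exact, vanishes on injectives and preserves directed unions.

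**Theorem A.** *Let $F:\mathcal A\to\mathcal B$ be any functor between Grothendieck categories. The following are equivalent.*

1. *For some injective cogenerator $J$ of $\mathcal B$ there is $T\in\mathcal A$ with $D_JF\cong\overline{\operatorname{Hom}}(-,T)$.*
2. *For every injective $J\in\mathcal B$ there is $T\in\mathcal A$ with $D_JF\cong\overline{\operatorname{Hom}}(-,T)$.*
3. *$F$ is an AR functor.*

The existence statement needs no adjoint and no finiteness hypothesis on $\mathcal A$. The converse assumes nothing about $F$ or $T$: preservation of directed unions is forced by the isomorphism.

**Corollary B.** *The formula in Theorem A(2) holds for the following functors on an arbitrary Grothendieck category:*

1. *$\overline L$, for every half exact functor $L$ that preserves directed unions;*
2. *the right satellite $S^1G$, for every half exact functor $G$ that preserves filtered colimits.*

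Part 1 includes every left adjoint $L$. In that case adjunction identifies $T$ with the value of the right adjoint at $J$, and $L=A\otimes-$ gives (1). Part 2, with $G=\operatorname{Hom}(C,-)$, removes the hypothesis "locally finitely presented" from Krause's theorem.

For the next two theorems, let $D=D_J$ with $J$ an injective cogenerator of $k\text{-Mod}$. We regard functors $\Lambda\text{-Mod}\to\mathrm{Ab}$ as $k$-linear functors to $k\text{-Mod}$. The case $k=\mathbb Z$ covers all rings.

**Theorem C.**

1. *The AR functors on $\Lambda\text{-Mod}$ are exactly the filtered colimits of functors $\operatorname{Ext}^1(M,-)$ with $M$ finitely presented.*
2. *A functor $G$ satisfies $DG\cong\operatorname{Ext}^1(-,T)$ for some module $T$ if and only if $G$ is half exact, vanishes on projectives and preserves filtered colimits.*
3. *For a module $M$, each of the formulas $D\operatorname{Ext}^1(M,-)\cong\overline{\operatorname{Hom}}(-,T)$ and $D\underline{\operatorname{Hom}}(M,-)\cong\operatorname{Ext}^1(-,T)$ holds for some $T$ if and only if $M$ is a summand of the direct sum of a finitely presented module and a free module.*

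**Theorem D.**

1. *If $\Lambda$ is countable, or is left coherent with $|\Lambda|\le\aleph_1$, then every AR functor on $\Lambda\text{-Mod}$ is isomorphic to some $A\overline\otimes-$.*
2. *For every field $k$ with $|k|\ge\aleph_2$, there are a finite-dimensional $k$-algebra $\Lambda$ and an AR functor on $\Lambda\text{-Mod}$ that is not a direct summand of any $A\overline\otimes-$.*

So Theorem A is strictly more general than (1), even for finite-dimensional algebras. Theorem D also shows that the statement "every AR functor over every finite-dimensional $\mathbb C$-algebra is a stabilized tensor product" is equivalent to the continuum hypothesis.

## 2. Representability modulo injectives

Let $\mathcal A$ be a Grothendieck category. Call a contravariant functor $G:\mathcal A\to\mathrm{Ab}$ *continuous* if it takes directed unions to inverse limits. Such a functor takes coproducts to products. We write $f^*=G(f)$, and $\psi|_X$ for restriction to a subobject.

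The following proof combines Brown's representability argument with the Baer–Grothendieck construction of injectives.

**Proposition 2.1.** *If $G$ is half exact, continuous and zero on injectives, then $G\cong\overline{\operatorname{Hom}}(-,T)$ for some $T$.*

*Proof.* Fix a generator $U$.

**Step 1.** We construct $T$ and $\phi\in G(T)$ such that, for every subobject $V\subseteq U$:

- (i) every element of $G(U/V)$ equals $h^*\phi$ for some $h:U/V\to T$;
- (ii) if $f:V\to T$ and $f^*\phi$ lies in the image of $G(U)\to G(V)$, then $f$ extends to $U$.

Let $T_0$ be the coproduct of the objects $U/V$, indexed by all pairs $(V,\psi)$ with $\psi\in G(U/V)$. Let $\phi_0\in G(T_0)$ have components $\psi$.

Given $(T_\alpha,\phi_\alpha)$, consider all triples $(V,f,\psi)$ with $f:V\to T_\alpha$, $\psi\in G(U)$ and $f^*\phi_\alpha=\psi|_V$. Taking coproducts over these triples, define $T_{\alpha+1}$ as the pushout of $\bigoplus V\to\bigoplus U$ along $\bigoplus V\to T_\alpha$. Then $T_\alpha\subseteq T_{\alpha+1}$, and
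$$0\to\bigoplus V\to T_\alpha\oplus\bigoplus U\to T_{\alpha+1}\to0$$
is exact. The element $(\phi_\alpha,(\psi))$ restricts to zero on the left term. By half exactness, $\phi_\alpha$ extends to some $\phi_{\alpha+1}\in G(T_{\alpha+1})$. At limit ordinals take unions and use continuity.

Put $(T,\phi)=(T_\rho,\phi_\rho)$, where $\rho$ is an infinite regular cardinal exceeding the number of subobjects of $U$. For $f:V\to T$, the chain $f^{-1}(T_\alpha)$ has union $V$ and stabilizes. So $f$ factors through some $T_\alpha$ with $\alpha<\rho$, which gives (ii). Property (i) holds by the choice of $T_0$.

**Step 2.** *Let $X\subseteq Y$, $\psi\in G(Y)$ and $f:X\to T$ satisfy $f^*\phi=\psi|_X$. Then $f$ extends to $g:Y\to T$ with $g^*\phi=\psi$.*

By continuity and Zorn's lemma, we may assume that $(X,f)$ is maximal among the partial extensions satisfying $f^*\phi=\psi|_X$. Suppose $X\ne Y$. Choose $u:U\to Y$ not factoring through $X$, and put $V=u^{-1}(X)$ and $X'=X+u(U)$. Then $X'$ is the pushout of $X\leftarrow V\to U$, and $X'/X\cong U/V$.

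Since $(f\circ u|_V)^*\phi=(u^*\psi)|_V$, property (ii) extends $f\circ u|_V$ to $U$. Hence $f$ extends to some $g_0:X'\to T$.

The element $\psi|_{X'}-g_0^*\phi$ vanishes on $X$. By half exactness and (i), it equals $(hp)^*\phi$, where $p:X'\to X'/X$ is the projection and $h:X'/X\to T$. Now $(X',g_0+hp)$ contradicts maximality.

**Step 3.** Since $G$ vanishes on injectives, $f\mapsto f^*\phi$ defines a natural map $\overline{\operatorname{Hom}}(-,T)\to G$. Step 2 with $X=0$ shows that it is surjective. Step 2 with $Y$ injective and $\psi=0$ shows that it is injective. ∎

## 3. The converse, and the proof of Theorem A

Fix a functor $F:\mathcal A\to\mathcal B$ and an injective $J\in\mathcal B$, and put $G=D_JF$. We write $B^{(I)}$ for a copower and $B^I$ for a power. We shall use that, in a Grothendieck category, a subobject of a coproduct is the directed union of its intersections with the finite subsums.

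The key step is a counting argument of the kind introduced by Hunter [Hu] and used by Šaroch [Š].

**Lemma 3.1.** *Suppose there is an object $T$ with $|G(X)|\le|\operatorname{Hom}(X,T)|$ for all $X$. Then $G(B^{(I)})\to G(B)^I$ is injective for every object $B$ and every set $I$.*

*Proof.* Suppose this fails for $B$. Let $\kappa$ be the least cardinal for which some nonzero $\phi:F(B^{(\kappa)})\to J$ restricts to zero on each copy of $B$. By additivity, $\kappa$ is infinite. By minimality, $\phi$ restricts to zero on $B^{(Y)}$ whenever $Y\subseteq\kappa$ and $|Y|<\kappa$.

Define cardinals $\lambda_\alpha$ for $\alpha\le\kappa$ by
$$\lambda_0=\kappa+|\operatorname{Hom}(B,T)|,\qquad\lambda_{\alpha+1}=2^{\lambda_\alpha},$$
taking suprema at limits. Put $\lambda=\lambda_\kappa$. The set
$$W=\{(\alpha,x):\alpha<\kappa,\ x\subseteq\lambda_\alpha\}$$
has cardinality $\lambda$.

For each subset $s\subseteq\lambda$, the injection $\alpha\mapsto(\alpha,s\cap\lambda_\alpha)$ gives an inclusion $j_s:B^{(\kappa)}\to B^{(W)}$. Let $p_s$ be its coordinate retraction. If $s\ne t$, then $p_sj_t$ is the projection onto $B^{(Y)}$, where
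$$Y=\{\alpha<\kappa:s\cap\lambda_\alpha=t\cap\lambda_\alpha\}.$$
This is a proper initial segment of $\kappa$, so $|Y|<\kappa$. Therefore
$$\phi\,F(p_s)F(j_t)=\begin{cases}\phi&s=t,\\0&s\ne t.\end{cases}\tag{2}$$

Consider the map
$$j=(F(j_s))_s:\ \bigoplus_{s\subseteq\lambda}F(B^{(\kappa)})\to F(B^{(W)}).$$
For a set $Z$ of subsets of $\lambda$, let $\chi_Z$ be the map from this coproduct to $J$ whose $s$-component is $\phi$ for $s\in Z$ and $0$ otherwise.

On the subsum indexed by a finite set $S$, equation (2) shows that $\chi_Z$ agrees with $\big(\sum_{s\in S\cap Z}\phi F(p_s)\big)j$. Hence $\chi_Z$ vanishes on $\ker j$. Since $J$ is injective, $\chi_Z=\psi_Zj$ for some $\psi_Z\in G(B^{(W)})$.

The maps $\chi_Z$ are pairwise distinct, so the $\psi_Z$ are too. Thus
$$2^{2^\lambda}\le|G(B^{(W)})|\le|\operatorname{Hom}(B,T)|^\lambda\le\lambda^\lambda=2^\lambda,$$
a contradiction. ∎

Call $T\in\mathcal A$ *pure-injective* if, for every set $I$, the summation map $T^{(I)}\to T$ extends along the canonical monomorphism $c:T^{(I)}\to T^I$. For modules this is equivalent to the usual definition [JL, Theorem 7.1].

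**Lemma 3.2.** *If $D_JF\cong\overline{\operatorname{Hom}}(-,T)$, then $T$ is pure-injective.*

*Proof.* The map $F(T)^{(I)}\to F(T^I)$ induced by the coordinate inclusions is split monic on each finite subsum, hence monic. So $G(T^I)\to G(T)^I$ is surjective. Thus there is $g:T^I\to T$ whose restriction to each coordinate is stably equal to $1_T$.

Let $\sigma:T^{(I)}\to T$ be the summation map. The restriction of $\sigma-gc$ to each coordinate is stably zero. By Lemma 3.1, $\sigma-gc$ is stably zero. It therefore extends along $c$, and so does $\sigma$. ∎

**Lemma 3.3.** *If $T$ is pure-injective, then $\overline{\operatorname{Hom}}(-,T)$ is continuous.*

*Proof.* Let $I$ be a directed set, and put $I_i=\{j\in I:j\ge i\}$. Let $U$ be a generator. By the Gabriel–Popescu theorem, $\operatorname{Hom}(U,-):\mathcal A\to\operatorname{Mod}\text{-}\operatorname{End}(U)$ is fully faithful. It preserves products, so the summation criterion shows that $N=\operatorname{Hom}(U,T)$ is a pure-injective module.

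The diagonal map $N\to\varinjlim_iN^{I_i}$ is a filtered colimit of split monomorphisms. It is therefore pure, and so it has a retraction. By full faithfulness we obtain maps $\ell_i:T^{I_i}\to T$ that retract the diagonals and are compatible with the projections $T^{I_i}\to T^{I_j}$ for $i\le j$.

For a family $(f_j:X\to T)_{j\ge i}$, put $\operatorname{Lim}_jf_j=\ell_i\circ(f_j)_j$. This operation is additive, depends only on a tail of the family, commutes with precomposition, and sends a constant family to its value. If every $f_j$ is stably zero, so is $\operatorname{Lim}_jf_j$, because a product of injectives is injective.

Now let $B=\bigcup_{i\in I}B_i$, and consider
$$\overline{\operatorname{Hom}}(B,T)\to\varprojlim\overline{\operatorname{Hom}}(B_i,T).$$

*Injectivity.* Suppose $f:B\to T$ is stably zero on each $B_j$. Embed $B$ in an injective $E$, and extend $f|_{B_j}$ to $g_j:E\to T$. Then $\operatorname{Lim}_jg_j$ agrees with $f$ on each $B_i$, hence on $B$. So $f$ is stably zero.

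*Surjectivity.* Let $f_j:B_j\to T$ represent a compatible family of classes. The maps $h_i=\operatorname{Lim}_{j\ge i}(f_j|_{B_i})$ are strictly compatible, so they define a map $B\to T$. Each difference $h_i-f_i=\operatorname{Lim}_j(f_j|_{B_i}-f_i)$ is stably zero. ∎

We obtain a version of Theorem A for a single injective object, which need not be a cogenerator.

**Theorem 3.4.** *There is an isomorphism $D_JF\cong\overline{\operatorname{Hom}}(-,T)$ for some $T$ if and only if $D_JF$ is half exact, continuous and zero on injectives. Every such $T$ is pure-injective.*

*Proof.* Sufficiency is Proposition 2.1. Conversely, given the isomorphism, Lemmas 3.2 and 3.3 yield pure-injectivity and continuity. Vanishing on injectives is clear.

For half exactness, let $X\subseteq Y$, and let $f:Y\to T$ be such that $f|_X$ factors through an injective $E$. Extending $X\to E$ to $Y$ gives a stably zero map $f':Y\to T$ with $f'|_X=f|_X$. Then $f-f'$ factors through $Y/X$. ∎

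**Proof of Theorem A.** The functor $D_J$ is exact and takes colimits to limits. If $J$ is a cogenerator, it also reflects exactness, zero objects and isomorphisms. So Theorem 3.4 gives (3)⇒(2) and (1)⇒(3). Finally, (2)⇒(1) holds because $\mathcal B$ has an injective cogenerator. ∎

Recall that $S^1G(B)=\operatorname{coker}(GE\to G(E/B))$ for a covariant functor $G$ and an injective $E\supseteq B$. If $G$ is half exact, each short exact sequence $0\to X\to Y\to Z\to0$ gives a natural exact sequence [CE, Chapter III]
$$GY\to GZ\to S^1G(X)\to S^1G(Y)\to S^1G(Z).\tag{3}$$

**Proof of Corollary B.** Both functors vanish on injectives. They are half exact by [MR, Lemma 7.1] and (3), respectively. Given $B=\bigcup B_i$, use one injective $E\supseteq B$ for all $i$:
$$\overline L(B_i)=\ker(LB_i\to LE),\qquad S^1G(B_i)=\operatorname{coker}(GE\to G(E/B_i)).$$
Filtered colimits are exact, and $\varinjlim E/B_i=E/B$. So both functors preserve directed unions, and Theorem A applies. ∎

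## 4. Proof of Theorem C

### Part 1

For finitely presented $M$, the functor $\operatorname{Ext}^1(M,-)=S^1\operatorname{Hom}(M,-)$ is an AR functor, as just shown. AR functors are closed under filtered colimits and direct summands. It remains to express a given AR functor $F$ as a filtered colimit of the required kind.

**Claim.** *Let $K$ be finitely generated, $\eta\in FK$ and $f:K\to B$, with $F(f)\eta=0$. Then there are a finitely generated free module $Q$, a map $q:Q\to B$, a finitely generated submodule $K'\subseteq K\oplus Q$ and $\zeta\in FK'$ such that the projections from $K'$ satisfy*
$$f\pi_K=q\pi_Q,\qquad F(\pi_K)\zeta=\eta,\qquad F(\pi_Q)\zeta=0.$$

Since $F$ preserves directed unions, $\eta$ already maps to zero in $FB_0$ for some finitely generated $B_0$ with $f(K)\subseteq B_0\subseteq B$. Choose a surjection $q:Q\to B_0$ with $Q$ finitely generated free. Let $K''$ be the kernel of the surjection $(f,-q):K\oplus Q\to B_0$. By half exactness, $(\eta,0)$ lifts to $FK''$. It then lifts to $FK'$ for some finitely generated $K'\subseteq K''$. This proves the claim.

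For a finitely generated submodule $K$ of a finitely generated free module $P$, put
$$E_{K,P}=\operatorname{coker}\big(\operatorname{Hom}(P,-)\to\operatorname{Hom}(K,-)\big)=\operatorname{Ext}^1(P/K,-).$$
By Yoneda's lemma, for every functor $F'$,
$$\operatorname{Nat}(E_{K,P},F')=\ker(F'K\to F'P).\tag{4}$$
Let $\mathcal C$ be a skeleton of the category of the functors $E_{K,P}$. It is a small additive category.

**(a)** *Every $\xi\in FB$ lies in the image of some $E\to F$ with $E\in\mathcal C$.*

Lift $\xi$ to $\eta\in FK$ with $K\subseteq B$ finitely generated. Apply the claim to an embedding $f$ of $K$ in an injective module. Since $f$ is monic, so is $\pi_Q:K'\to Q$. By (4), $\zeta$ defines a map $E_{K',Q}\to F$. It sends the class of $K'\to K\subseteq B$ to $\xi$.

**(b)** *If $\eta:E_{K,P}\to F$ kills $x\in E_{K,P}(B)$, then $\eta$ factors through a map $E_{K,P}\to E'$, with $E'\in\mathcal C$, that kills $x$.*

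Regard $\eta$ as an element of $\ker(FK\to FP)$, represent $x$ by $f:K\to B$, and apply the claim. Then $\zeta$ vanishes in $F(P\oplus Q)$, so it defines a map $E'=E_{K',P\oplus Q}\to F$. Precomposition with $\pi_K$ gives a map $E_{K,P}\to E'$ whose composite with $\zeta$ is $\eta$. It kills $x$, because $f\pi_K=q\pi_Q$ extends to $P\oplus Q$.

The comma category $\mathcal C/F$ has finite coproducts. Each $E_{K,P}$ is generated by the class of $1_K$. Applying (b) to the difference of the images of this class shows that any two parallel arrows in $\mathcal C/F$ become equal after composition with a further arrow. So $\mathcal C/F$ is filtered. By (a) and (b), its colimit is $F$.

### Part 2

For $0\to K\to P\to B\to0$ with $P$ projective, the left satellite of a functor $F$ is $S_1F(B)=\ker(FK\to FP)$. By (3),
$$G\cong S_1S^1G\quad\text{if $G$ is half exact and vanishes on projectives.}\tag{5}$$

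Suppose $G$ has the three stated properties. Corollary B gives $DS^1G\cong\overline{\operatorname{Hom}}(-,T)$. Dualizing (5), we obtain natural isomorphisms
$$DG(B)\cong\operatorname{coker}\big(\overline{\operatorname{Hom}}(P,T)\to\overline{\operatorname{Hom}}(K,T)\big)\cong\operatorname{Ext}^1(B,T).$$
The second holds because stably zero maps $K\to T$ extend to $P$.

Conversely, suppose $DG\cong\operatorname{Ext}^1(-,T)$. Then $G$ is half exact and vanishes on projectives. For an injective $E\supseteq B$ we have, naturally in $B$,
$$DS^1G(B)\cong\ker\big(\operatorname{Ext}^1(E/B,T)\to\operatorname{Ext}^1(E,T)\big)\cong\overline{\operatorname{Hom}}(B,T).$$
By Lemma 3.2, $T$ is pure-injective. By a theorem of Auslander [Au, Proposition I.10.1], $\operatorname{Ext}^1(-,T)$ takes filtered colimits to limits when $T$ is pure-injective. Since $D$ reflects isomorphisms, $G$ preserves filtered colimits.

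### Part 3

Suppose $M$ has the stated form. Then $\operatorname{Ext}^1(M,-)$ and $\underline{\operatorname{Hom}}(M,-)$ are summands of the corresponding functors of a finitely presented module. They therefore satisfy the conditions in Theorem A and Part 2, respectively.

Suppose the first formula holds. By Theorem A, $\operatorname{Ext}^1(M,-)$ preserves directed unions. The conclusion now follows from Breaz's result [Br], and we include the short argument. Take $0\to K\to P\to M\to0$ with $P$ free. Its class comes from $\operatorname{Ext}^1(M,K_0)$ for some finitely generated $K_0\subseteq K$. It thus vanishes in $\operatorname{Ext}^1(M,K/K_0)$, so $P/K_0\to M$ splits. The module $P/K_0$ is the direct sum of a finitely presented module and a free module.

Suppose the second formula holds. By Part 2, $\underline{\operatorname{Hom}}(M,-)$ preserves filtered colimits. Write $M$ as a filtered colimit of finitely presented modules $M_i$. Modulo projectives, $1_M$ factors through some $M_i$. Hence $1_M$ factors through $M_i\oplus P$ for some free module $P$. ∎

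## 5. Proof of Theorem D(1)

The method follows the realization of homological functors on triangulated categories; compare Beligiannis [Be, §11].

For fixed $B$, the functor $-\overline\otimes B$ preserves filtered colimits and vanishes on flat modules. It is exact on pure exact sequences, since these are filtered colimits of split sequences.

For finitely presented right modules $X$ there is a natural isomorphism $X\overline\otimes-\cong\operatorname{Ext}^1(\operatorname{Tr}X,-)$, and $\operatorname{Tr}$ is a duality modulo projectives ([AB]; see also [MR, Proposition 9.4]). The Hilton–Rees theorem [HR] gives
$$\operatorname{Nat}\big(\operatorname{Ext}^1(M,-),\operatorname{Ext}^1(N,-)\big)\cong\underline{\operatorname{Hom}}(N,M).$$
Hence $X\mapsto X\overline\otimes-$ is an equivalence from finitely presented right modules modulo projectives to the category $\mathcal C$ of Section 4. In particular, $\mathcal C$ has at most $|\Lambda|+\aleph_0$ morphisms.

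Using (4) to pass to filtered colimits in the target, and then treating summands separately, we get:

**(L)** *Let $X$ be a direct sum of finitely presented right modules and $Y$ any right module. Every transformation $X\overline\otimes-\to Y\overline\otimes-$ is induced by a map $X\to Y$. A map that induces zero factors through a projective.*

A *$\mathcal C$-module* is a functor $\mathcal C^{\mathrm{op}}\to\mathrm{Ab}$. For such a module $H$, define a functor $tH$ on $\Lambda\text{-Mod}$ by
$$(tH)(B)=H\otimes_{\mathcal C}\mathrm{ev}_B,\qquad \mathrm{ev}_B(E)=E(B).$$
The operation $t$ preserves colimits, sends $\mathcal C(-,E)$ to $E$, and preserves short exact sequences of flat $\mathcal C$-modules.

Let $F$ be an AR functor. By Theorem C(1), $F\cong tH$, where $H$ is a filtered colimit of representables and hence flat.

### Countable rings

Here $\mathcal C$ is countable, so every countable subset of a $\mathcal C$-module lies in a countable pure submodule. Thus $H$ is the union of a continuous chain of pure submodules $H_\alpha$, with $H_0=0$ and with countable flat factors. We construct a direct system of right modules $A_\alpha$ with compatible isomorphisms $A_\alpha\overline\otimes-\cong tH_\alpha$. Put $A_0=0$, and take colimits at limit ordinals.

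Suppose $A_\alpha$ is given. The countable flat module $H_{\alpha+1}/H_\alpha$ is the colimit of a sequence of representables. Lift this sequence to a sequence $X_0\to X_1\to\cdots$ of finitely presented right modules. Let $P$ be the direct sum of the representables, and put $X=\bigoplus X_n$. The map $d=1-\text{shift}$ is a pure monomorphism $X\to X$, and it induces an exact sequence
$$0\to P\xrightarrow{d}P\to H_{\alpha+1}/H_\alpha\to0.$$

Since $P$ is projective, $H_{\alpha+1}$ is the pushout of $d$ along some map $P\to H_\alpha$. By (L), the resulting map $tP\to tH_\alpha$ comes from a map $u:X\to A_\alpha$. Let $A_{\alpha+1}$ be the pushout of $d:X\to X$ along $u$. The sequence
$$0\to X\to X\oplus A_\alpha\to A_{\alpha+1}\to0$$
is pure exact. Hence $A_{\alpha+1}\overline\otimes-\cong tH_{\alpha+1}$, compatibly with the previous isomorphism. The colimit $A$ of the system satisfies $A\overline\otimes-\cong F$.

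### Left coherent rings with $|\Lambda|\le\aleph_1$

We use two standard facts about left coherent rings [EJ]. Every right module $X$ has a flat preenvelope, that is, a map $q:X\to Q$ with $Q$ flat through which every map from $X$ to a flat module factors. Also, the character module $E^+$ of an injective left module $E$ is flat.

**Lemma 5.1.** *Let $u:X\to Y$ be such that $u\overline\otimes-$ is monic. Let $q:X\to Q$ be a flat preenvelope, and let $C$ be the cokernel of $(u,q):X\to Y\oplus Q$. Then $Y\to C$ induces an isomorphism $\operatorname{coker}(u\overline\otimes-)\cong C\overline\otimes-$.*

*Proof.* Let $B\subseteq E$ with $E$ injective. Since $E^+$ is flat, $\operatorname{Hom}(q,E^+)$ is surjective, so $q\otimes E$ is injective. Therefore $\ker(q\otimes B)\subseteq X\overline\otimes B$. The map $u\otimes B$ is injective on the latter subgroup. Thus $(u,q)$ is a pure monomorphism. Apply $-\overline\otimes B$ to the resulting pure exact sequence, and use $Q\overline\otimes B=0$. ∎

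Flat modules over a small additive category with at most $\aleph_1$ morphisms have projective dimension at most $2$ [Si, GJ]. Choose a projective resolution of $H$ of length at most $2$. By the Eilenberg swindle, we may take its terms to be direct sums of representables. Its syzygies are flat. Applying $t$ and (L) therefore gives an exact sequence
$$0\to X_2\overline\otimes-\xrightarrow{u_2\overline\otimes-}X_1\overline\otimes-\xrightarrow{u_1\overline\otimes-}X_0\overline\otimes-\to F\to0,$$
where each $X_i$ is a direct sum of finitely presented modules.

Apply Lemma 5.1 to $u_2$, obtaining $q:X_2\to Q$ and $C$. By (L), $u_1u_2$ factors through a projective. So $u_1u_2=wq$ for some $w:Q\to X_0$, and $(u_1,-w)$ induces a map $v:C\to X_0$.

By the lemma and the exact sequence, $v\overline\otimes-$ is monic with cokernel $F$. Applying Lemma 5.1 to $v$ gives a module $A$ with $A\overline\otimes-\cong F$. ∎

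## 6. Proof of Theorem D(2)

We adapt an idea of Christensen, Keller and Neeman [CKN], who used pure extension groups over hereditary rings to construct non-representable homological functors on derived categories.

Let $|k|\ge\aleph_2$. There is a finite-dimensional hereditary $k$-algebra $R$ of pure global dimension at least $3$ [CKN, Example 1.5]. Choose right $R$-modules $M,N$ with $\operatorname{Pext}^3_R(N,M)\ne0$, where Pext denotes pure extension groups.

**Step 1. A non-split universal coefficient sequence.** Let $\mathcal G$ be the category of functors $R\text{-Mod}\to\mathrm{Ab}$ that preserve filtered colimits. It is equivalent to the category of all functors on finitely presented left $R$-modules. By [GJ, Proposition 1.3],
$$\operatorname{Ext}^n_{\mathcal G}(N\otimes-,M\otimes-)\cong\operatorname{Pext}_R^n(N,M).$$

A projective resolution $0\to P_1\to P_0\to N\to0$ gives an exact sequence
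$$0\to\operatorname{Tor}_1^R(N,-)\to P_1\otimes-\to P_0\otimes-\to N\otimes-\to0.$$
The functors $P_i\otimes-$ are projective in $\mathcal G$, being summands of direct sums of copies of $\operatorname{Hom}(R,-)$. By dimension shifting, there is a non-split exact sequence in $\mathcal G$
$$0\to M\otimes_R-\to\Phi\to\operatorname{Tor}_1^R(N,-)\to0.\tag{6}$$

Every functor $\Psi$ on $R\text{-Mod}$ has a canonical transformation $\tau_\Psi:\Psi(R)\otimes_R-\to\Psi$, natural in $\Psi$ [MR, §3]. Call $\Psi$ *split* if $\tau_\Psi$ is a split monomorphism. Direct summands of split functors are split. Since $\operatorname{Tor}^R_1(N,R)=0$, the transformation $\tau_\Phi$ identifies with the first map in (6). Thus $\Phi$ is not split.

**Step 2. Restrictions of Tor functors are split.** Put $\Lambda=R[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ central. Let $i:R\text{-Mod}\to\Lambda\text{-Mod}$ make $\varepsilon$ act as zero.

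Let $A$ be a right $\Lambda$-module with projective resolution $P_\bullet$. Then $P_\bullet\otimes_\Lambda R$ is a complex of projectives over the hereditary ring $R$. It is therefore the direct sum of the two-term complexes given by the inclusions of its boundaries in its cycles. Consequently
$$\operatorname{Tor}_1^\Lambda(A,i-)\cong\big(\operatorname{Tor}_1^\Lambda(A,R)\otimes_R-\big)\oplus\operatorname{Tor}_1^R(A\otimes_\Lambda R,-).\tag{7}$$
In particular, $\operatorname{Tor}_1^\Lambda(A,i-)$ is split for every $A$.

Regard $M$ as a right $\Lambda$-module killed by $\varepsilon$. The resolution $\cdots\xrightarrow{\varepsilon}\Lambda\xrightarrow{\varepsilon}\Lambda\to R$ gives $\operatorname{Tor}_1^\Lambda(M,R)\cong M$ as right $R$-modules. So (7) provides a split monomorphism
$$\sigma:M\otimes_R-\to\operatorname{Tor}_1^\Lambda(M,i-).$$

**Step 3. The functor.** For a left $\Lambda$-module $B$, let $zB$ be the $R$-module $\ker(\varepsilon:B\to B)$. The functor $z$ is left exact, preserves filtered colimits and projectives, and satisfies $zi=\mathrm{id}$. Using the inclusion $izB\subseteq B$, define
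$$\theta_B:\ M\otimes_RzB\xrightarrow{\sigma}\operatorname{Tor}_1^\Lambda(M,izB)\to\operatorname{Tor}_1^\Lambda(M,B).$$

Compose (6) with $z$ and push out along $\theta$. This gives an exact sequence of functors on $\Lambda\text{-Mod}$:
$$0\to\operatorname{Tor}_1^\Lambda(M,-)\to G\to\operatorname{Tor}_1^R(N,z-)\to0.$$
Both end terms vanish on projectives and preserve filtered colimits. Both are half exact; the right one is even left exact, because $R$ is hereditary. These three properties pass to extensions, so $G$ has them. By Corollary B and Theorem A, $F=S^1G$ is an AR functor.

Since $\theta i=\sigma$ is split monic, $Gi\cong\Phi\oplus\operatorname{coker}\sigma$. Hence $Gi$ is not split.

**Step 4. Conclusion.** Suppose $F$ is a direct summand of $A\overline\otimes-$. For a submodule $K$ of a projective module $P$, the kernel of $A\otimes K\to A\otimes P$ lies in $A\overline\otimes K$, as one sees by embedding $P$ in an injective. Thus
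$$S_1(A\overline\otimes-)\cong\operatorname{Tor}_1^\Lambda(A,-).$$
By (5), $G\cong S_1F$ is a direct summand of $\operatorname{Tor}_1^\Lambda(A,-)$. Step 2 then shows that $Gi$ is split, contradicting Step 3. ∎

**Remark.** For module categories, once Theorem C(1) is known, the existence half of Theorem A for $k$-module valued functors can also be deduced from Krause's formula for a set of finitely presented objects [K], applied to the injective module $D_JH$. This deduction does not give the converse, or the case of general Grothendieck categories.
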